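# Scaling limits of the continuous homopolymer in all dimensions d ≥ 2, up to inverse-square tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cranston, Koralov, Molchanov and Vainberg found the scaling limit of the critical Brownian homopolymer in dimension three, for smooth, nonnegative, compactly supported potentials. We find the limit in every dimension $d\ge2$, for every rate of approach to the critical point. The potential may be nonsmooth, change sign, and have an anisotropic inverse-square tail that is not too repulsive. Among potentials with such tails, their three-dimensional limit occurs exactly when $v=o(|x|^{-2})$. The other tails give a continuum of different limits.

## 1. Results

Let $\omega$ be Brownian motion in $\mathbb R^d$, with law $P_y$ when started at $y$. For a bounded measurable $v$ and $\beta\ge0$, let $Q_{\beta,T}$ be the law on $C([0,1],\mathbb R^d)$ of $X_t=\omega_{tT}/\sqrt T$ under the probability measure
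$$Z_{\beta,T}^{-1}\exp\Big(\beta\int_0^Tv(\omega_s)ds\Big)dP_0 .$$
Put
$$H_\beta=\tfrac12\Delta+\beta v,\qquad \lambda_0(\beta)=\sup\operatorname{spec}H_\beta,\qquad \beta_{cr}=\sup\{\beta\geq0:\lambda_0(\beta)=0\}.$$

### Previous results

For $0\le v\in C_0^\infty$, the main theorem of [1] states that $Q_{\beta_{cr},T}$ converges to an explicit Markov process when $d=3$. The strongest extension I know is due to Koralov and Pajor-Gyulai [3]. For the same potentials and $d=3$, they treat $(\beta-\beta_{cr})\sqrt T\to\text{const}$ and obtain the zero-range measures of [2]. The size of the polymer outside this window is found in [4]. The limiting paths are studied in [5, 6], and a planar analogue in [7].

For a lattice walk with a one-site potential, Cranston and Molchanov [8] find the critical laws of the endpoint and of the last zero in $d=3,4$. Sohier [9] treats critical windows of renewal pinning models.

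For inverse-square tails, Ishige and Mukai [10] obtain large-time asymptotics of the heat equation with a fixed radial potential. Threshold resolvent expansions for anisotropic tails appear in [11].

### The limit laws

Let $d\ge2$, $\alpha=(d-2)/2$, $\Omega=\mathbb R^d\setminus\{0\}$, and write $x=r\theta$ with $r=|x|$. We assume that $v$ is bounded and measurable and that
$$\lim_{r\to\infty}\ \sup_\theta|r^2v(r\theta)-a(\theta)|=0\qquad\text{for some }a\in C(S^{d-1}).\tag{1}$$
No rate of convergence is required. The function $\lambda_0$ is continuous, convex and nonnegative, and it vanishes on $[0,\beta_{cr}]$.

Fix a finite $\beta\in[0,\beta_{cr}]$ and put $H_\infty=\frac12\Delta+\beta a(\theta)r^{-2}$. Write the top eigenvalue of $\Delta_{S^{d-1}}+2\beta a$ as $\alpha^2-\nu^2$, and let $\Phi>0$ be its $L^2$-normalized eigenfunction.

By scaling, $H_\infty\le0$ on $C_0^\infty(\Omega)$. Testing on functions $r^{-\alpha}f(\log r)\Phi$ then gives $\nu^2\ge0$, and we take $\nu\ge0$. If $a=0$ then $\nu=\alpha$. If $\int a\ge0$ then $\nu\le\alpha$.

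Define
$$h_\sigma=r^{\sigma-\alpha}\Phi,\qquad e_t=\tfrac12h_\nu\,t^{-1-\nu}e^{-r^2/2t},$$
$$k_\lambda=\int_0^\infty e^{-\lambda t}e_t\,dt=h_0\,(2\lambda)^{\nu/2}K_\nu(\sqrt{2\lambda}\,r),$$
where $K_\nu$ is the modified Bessel function. We also use the following quantities.

| | $\nu=0$ | $0<\nu<1$ | $\nu\ge1$ |
|---|---|---|---|
| $\Psi(\lambda)$ | $\log\lambda$ | $\lambda^\nu$ | $\lambda$ |
| $c_\nu$ | $4$ | $2^{2-\nu}\sin(\pi\nu)/\pi$ | $0$ |
| $b_\nu$ | not used | $2^{1-\nu}\Gamma(2-\nu)/\Gamma(\nu)$ | $1$ |

For $\gamma\in\mathbb R$, let $\rho_\gamma$ be the positive function on $(0,\infty)$ with Laplace transform $1/(\Psi(\lambda)-\gamma)$. In the three cases, $\rho_\gamma(s)$ equals
$$\int_0^\infty\frac{e^{\gamma u}s^{u-1}}{\Gamma(u)}du,\qquad \sum_{j\ge1}\frac{\gamma^{j-1}s^{j\nu-1}}{\Gamma(j\nu)},\qquad e^{\gamma s}.$$

Let $p^{\min}$ be the Feynman–Kac kernel of $H_\infty$ on $\Omega$, that is, the increasing limit of its Dirichlet heat kernels on annuli. With $*$ denoting convolution in time, set
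$$q^\gamma(x)=\rho_\gamma*e(x),\qquad p^\gamma(x,y)=p^{\min}(x,y)+c_\nu\,e(x)*\rho_\gamma*e(y).$$
For $\gamma=-\infty$, set $q^{-\infty}=e$ and $p^{-\infty}=p^{\min}$.

For $\gamma<\infty$, let $Q^\gamma$ be the law on $C([0,1],\mathbb R^d)$ under which, for $0<t_1<\dots<t_m\le1$, the distribution of $(X_{t_1},\dots,X_{t_m})$ restricted to $\Omega^m$ has density
$$\frac{q^\gamma_{t_1}(x_1)\prod_{i=2}^mp^\gamma_{t_i-t_{i-1}}(x_{i-1},x_i)\ \int p^\gamma_{1-t_m}(x_m,y)\,dy}{\int q^\gamma_1(y)\,dy}.\tag{2}$$
The integral in the numerator is $1$ if $t_m=1$. These restrictions determine the law, by inclusion–exclusion. Its existence is part of Theorem A. Let $Q^{+\infty}$ be the point mass at the zero path.

### Statements

Let $0\le\beta_n\to\beta$ and $T_n\to\infty$ be arbitrary, and put $R_n=\sqrt{T_n}$.

If $\nu>0$ and $\beta=\beta_{cr}$, Lemma 6 gives a positive solution $\psi=o(r^{-\alpha})$ of $H_\beta\psi=0$, unique up to a constant. It satisfies $I:=\int v\psi^2\in(0,\infty)$. Put $m(R)=\int_{|y|\le R}\psi^2$, and define
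$$\gamma_n=\begin{cases}\dfrac{(\beta_n-\beta_{cr})\,T_n\,I}{b_\nu\, m(R_n)},&\nu>0,\ \beta=\beta_{cr},\\[2mm] -\infty,&\nu>0,\ \beta<\beta_{cr},\\ \log\big(T_n\lambda_0(\beta_n)\big),&\nu=0,\end{cases}$$
with $\log0=-\infty$.

**Theorem A.** *Assume (1).*

1. *If $\nu<d/2+1$, then $Q_{\beta_n,T_n}$ converges weakly if and only if $\gamma_n$ converges to some $\gamma\in[-\infty,\infty]$. The limit is $Q^\gamma$.*
2. *If $\nu\ge d/2+1$ and $\gamma_n\to\gamma>-\infty$, then $Q_{\beta_n,T_n}$ converges to the point mass at the zero path.*

Part 1 applies whenever $\int a\ge0$, in particular whenever $v\ge0$ or $v=o(|x|^{-2})$. The remaining case, $\nu\ge d/2+1$ with $\gamma=-\infty$, requires a strongly repulsive tail and is not settled here.

**Theorem B.** *Assume (1), $\beta=\beta_{cr}$ and $\nu>0$. As $\beta'\downarrow\beta_{cr}$,*
$$(\beta'-\beta_{cr})\,I\sim b_\nu\,\lambda_0(\beta')\,m\big(\lambda_0(\beta')^{-1/2}\big).\tag{3}$$
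*If also $\nu<d/2+1$ and $\gamma_n\to\gamma\in\mathbb R$, then for each unit vector $\theta_0$ there is $C>0$ such that*
$$Z_{\beta_n,T_n}\sim C\,\psi(0)\,R_n^d\,\psi(R_n\theta_0)/m(R_n).$$

For short-range potentials, (3) goes back to Klaus and Simon [12]; see also [1].

**Corollary C.** *Assume (1) and $\beta=\beta_{cr}<\infty$.*

1. *For $d=3$, $Q_{\beta_{cr},T}$ converges to the process of [1] if and only if $v=o(|x|^{-2})$.*
2. *For $d\ge4$, $v=o(|x|^{-2})$ and $\gamma\in\mathbb R$, the limit $Q^\gamma$ is the law of $t\mapsto\omega_{(t-S)_+}$. Here $S$ is independent of $\omega$ and has density proportional to $e^{\gamma s}$ on $[0,1]$.*
3. *If $\nu<1$, the limiting density of $X_1$ under $Q_{\beta_{cr},T}$ is proportional to $r^{-\alpha-\nu}\Phi(\theta)e^{-r^2/2}$.*

For compactly supported $v$, the critical window has width $T^{-1/2}$ if $d=3$, $T^{-1}\log T$ if $d=4$, and $T^{-1}$ if $d\ge5$.

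Every $\nu>0$ occurs in every dimension. Take a smooth $\psi>0$ equal to $r^{-\alpha-\nu}$ for $r\ge1$, and put $v=-\Delta\psi/(2\psi)$. Then $\beta_{cr}=1$ by Lemma 6.

The theorem of [3] is the case $d=3$, $0\le v\in C_0^\infty$, $\gamma\in\mathbb R$ of Theorem A; its parameter is our $\sqrt2\gamma$. What is new is the path limit in the other dimensions, the class (1) with its new limit laws, the sharp criterion in Corollary C(1), and the absence of any relation between $\beta_n$ and $T_n$.

The proofs in [1, 3] expand the resolvent around that of the Laplacian. We use positivity instead. Rescaling positive solutions at infinity is an idea from the theory of Fuchsian operators [13]. The rank-one form of the limiting resolvent is familiar from point interactions [14]. The tightness argument is adapted from [1].

## 2. Decaying solutions

**Conventions.** Write $H_n=H_{\beta_n}$, $\lambda_n=\lambda_0(\beta_n)$, $T=T_n$ and $R=R_n$. Note that $\lambda_n\to0$. Let $p_n(t,x,y)$ be the heat kernel of $H_n$, and let $B_r$ be the ball of radius $r$ about $0$. Fix a unit vector $\theta_0$ and write $U[r]=U(r\theta_0)$. Estimates hold for large $n$, with constants independent of $n$.

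We use the elliptic and parabolic Harnack inequalities, local boundedness of subsolutions, and interior Hölder estimates [15, 16]. For $\frac12\Delta+W$ on a ball of radius $\rho$, their scale-invariant constants depend only on $d$ and a bound for $\rho^2\sup|W|$. Here $|\beta_nv|\le C(1+r)^{-2}$. Solutions have second derivatives in every $L^p_{loc}$, $p<\infty$, so Itô's formula applies to them.

By (1),
$$H_nh_\sigma=\big(\tfrac12(\sigma^2-\nu^2)+o(1)\big)r^{-2}h_\sigma\qquad\text{as }\min(n,r)\to\infty.\tag{4}$$
We put $k_0=h_{-\nu}$.

**Lemma 1.** *Let $u\ge0$ solve $H_\infty u=\lambda u$ on $\Omega$, with $\lambda\geq0$. If $\lambda>0$, assume that $u$ is bounded at infinity. If $\lambda=0<\nu$, assume that $u=O(r^{-\alpha})$ at infinity. Then $u$ is a multiple of $k_\lambda$.*

*Proof.* Let $\Phi_0=\Phi,\Phi_1,\dots$ be an eigenbasis of $\Delta_{S^{d-1}}+2\beta a$, with eigenvalues $\alpha^2-\nu_j^2$. Then $\nu_j>\nu$ for $j\ge1$. The coefficients $f_j(r)=r^\alpha\int u(r\theta)\Phi_j\,d\theta$ satisfy
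$$f_j''+r^{-1}f_j'-\nu_j^2r^{-2}f_j=2\lambda f_j .$$
Positivity of $u$ gives $|f_j|\le C_jf_0$.

If $\lambda>0$, the condition at infinity forces $f_0=cK_\nu(\sqrt{2\lambda}r)$. If $\lambda=0$, it forces $f_0=cr^{-\nu}$; when $\nu=0$, the solution $\log r$ is excluded by positivity. For $j\ge1$, no nonzero solution is $O(f_0)$ at both $0$ and $\infty$. Hence $f_j=0$. ∎

Call a sequence $U_n$ **admissible** if:

- $U_n>0$ solves $H_nU_n=\mu_nU_n$ on $\Omega$, where $0\le\mu_n\to0$;
- each $U_n$ is $o(r^{-\alpha})$ at infinity.

Put $\ell_n=\mu_n^{-1/2}\in(0,\infty]$. By Harnack, $U_n(y)\asymp U_n[r]$ whenever $|y|\asymp r\le C\ell_n$.

**Lemma 2.** *Let $U_n$ be admissible.*

*(a) $U_n(y)\le CU_n[\ell_n]e^{-|y|/\ell_n}$ for $|y|\ge\ell_n$.*

*(b) If $r_n\to\infty$ and $\mu_nr_n^2\to\lambda<\infty$, then $U_n(r_nx)/U_n[r_n]\to k_\lambda(x)/k_\lambda[1]$ locally uniformly on $\Omega$.*

*(c) For every $\eta>0$ and $1\le r\le s\le\ell_n$,*
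$$c_\eta(s/r)^{\alpha+\nu-\eta}\le U_n[r]/U_n[s]\le C_\eta(s/r)^{\alpha+\nu+\eta}.$$

*Proof.* (a) For a large fixed $M$, we have $\beta_nv\le\mu_n/2$ on $|y|\ge M\ell_n$. There $e^{-|y|/\ell_n}$ is a supersolution for $H_n-\mu_n$. Apply the maximum principle and Harnack. This argument uses only that $U_n\to0$ at infinity, so that condition suffices for admissibility when $\mu_n>0$.

(b) By Harnack and Hölder estimates, the sequence is precompact. Every limit solves $H_\infty u=\lambda u$. If $\lambda>0$, then $u$ is bounded at infinity by (a).

If $\nu>0$, then by (4), $h_0$ is a supersolution outside a fixed ball. Since $U_n/h_0$ vanishes at infinity, its maximum over $|y|\ge r_n$ is attained on $|y|=r_n$. Thus $u=O(r^{-\alpha})$. Lemma 1 now identifies $u$ in all cases.

(c) By (b) with $\lambda=0$, arguing by contradiction, there are $K,\delta>0$ such that
$$2^{\alpha+\nu-\eta}\le U_n[r]/U_n[2r]\le2^{\alpha+\nu+\eta}\qquad(K\le r\le\delta\ell_n)$$
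for large $n$. Multiply over dyadic scales. Harnack covers the boundedly many remaining scales. ∎

Let $\tau$ be the exit time from the annulus $\{K<|y|<b\}$. Let $P_y^{U_n}$ be the law, up to time $\tau$, of the diffusion with generator $L=\frac12\Delta+\nabla\log U_n\cdot\nabla$. Its density with respect to $P_y$ is
$$e^{\int_0^\tau(\beta_nv-\mu_n)}\,U_n(\omega_\tau)/U_n(y).$$

**Lemma 3.** *Let $U_n$ be admissible and $0<\vartheta<1$, with $\vartheta<2\nu$ if $\nu>0$. For every large enough $K$ there are $\delta,C>0$ such that, for $K<|y|<b\le\delta\ell_n$,*
$$E_y^{U_n}\tau\le Cb^2,\qquad E_y^{U_n}\int_0^\tau|\omega_s|^{-2}ds\le Cb^{2\vartheta}.$$
*If $\nu>0$, then also $P_y^{U_n}(|\omega_\tau|=b)\le C(|y|/b)^{\vartheta/2}$.*

*Proof.* Let $f=U_n[1]\,h_{\vartheta-\nu}/U_n$. By (4),
$$Lf=\big(\tfrac12\vartheta(\vartheta-2\nu)+o(1)-\mu_nr^2\big)r^{-2}f .$$
For large $K$ and small $\delta$, it follows that $Lf$ has constant sign on the annulus and $|Lf|\ge cr^{-2}f$. The sign is negative if $\nu>0$.

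Lemma 2(c) gives
$$c(s/r)^{\vartheta/2}\le f[s]/f[r]\le C(s/r)^{3\vartheta/2}.$$
So on the annulus, $c\le f\le Cf[b]\le C'b^{2\vartheta}$ and $r^{-2}f\ge cb^{-2}f[b]$. Dynkin's formula gives
$$E_y^{U_n}\int_0^\tau|\omega_s|^{-2}f(\omega_s)\,ds\le Cf[b],$$
which implies the first two bounds. If $\nu>0$, then $f(\omega)$ is a supermartingale up to time $\tau$, which gives the third. ∎

**Lemma 4.** *Let $\nu>0$ and $R\to\infty$. Let $U_n,U_n'$ be admissible for couplings $\beta_n,\beta_n'\to\beta$, with $\mu_n,\mu_n'=O(R^{-2})$ and $|\beta_n-\beta_n'|\le R^{-\xi}$ for some $\xi>0$. If $U_n/U_n'\to1$ locally uniformly on $\Omega$, then*
$$\lim_{\zeta\downarrow0}\ \limsup_n\ \sup_{1\le|y|\le\zeta R}|U_n(y)/U_n'(y)-1|=0 .$$

*Proof.* Use Lemma 3 with $2\vartheta<\xi$ and $b=\sqrt\zeta R$. Put $D=(\beta_n-\beta_n')v-\mu_n+\mu_n'$. For $K<|y|\le\zeta R$,
$$\begin{aligned}\frac{U_n}{U_n'}(y)&=E_y^{U_n'}\Big[e^{\int_0^\tau D}\,\frac{U_n}{U_n'}(\omega_\tau)\Big]\\ &\ge(1-o(1))\Big(1-P_y^{U_n'}(|\omega_\tau|=b)-E_y^{U_n'}\int_0^\tau|D|\Big)\\ &\ge(1-o(1))\big(1-C\zeta^{\vartheta/4}-C\zeta-CR^{2\vartheta-\xi}\big).\end{aligned}$$
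Exchanging $U_n$ and $U_n'$ gives the upper bound. The region $1\le|y|\le K$ is covered by the hypothesis. ∎

## 3. A heat kernel bound at fixed time

We use two kinds of admissible sequence. The first is the positive eigenfunction $\varphi_n$ with $\|\varphi_n\|_2=1$, which exists when $\lambda_n>0$. The second, for $\lambda_n<\mu_n\to0$, is the Green function
$$g_n(y)=\int_0^\infty u(t,y)\,dt,\qquad u(t,y)=e^{-\mu_nt}p_n(t,0,y).$$
Both are square integrable outside $B_1$, so they vanish at infinity.

We have $g_n[1]\ge c$. Parabolic Harnack gives $u(t,y)\le Cu(t+1,\theta_0)$ for $t\geq1$ and $y\in B_1$. Therefore
$$\Big\|\int_0^1u\,dt\Big\|_{L^1}\le C,\qquad \int_1^\infty u(t,y)\,dt\le Cg_n[1]\quad(y\in B_1).\tag{5}$$

**Lemma 5.** *For $t>0$ and $y\ne0$,*
$$u(t,y)\le Cg_n(y)/\min(|y|,\ell_n)^2.\tag{6}$$
*For each fixed $N$ and $1\le t\le N\ell_n^2$,*
$$p_n(t,0,y)\le \frac Ct\,g_n(y)\quad(|y|\ge1),\qquad p_n(t,0,y)\le\frac Ct\,g_n[1]\quad(|y|\le1).\tag{7}$$

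*Proof.* Extended by zero to $t\le0$, the function $u$ is a nonnegative solution on $\mathbb R\times\Omega$. Put $\rho=\min(|y|,\ell_n)/2$. Harnack gives $u(t,y)\le Cu(s,y)$ for $t+\rho^2\le s\le t+2\rho^2$. Integrating in $s$ proves (6).

Take $K,\delta$ from Lemma 3 for $U_n=g_n$. By the spectral theorem, $u(\cdot,0)$ is nonincreasing. For $t\ge1$, $|y|\le K$ and $1\le|y'|\le K$, Harnack therefore gives
$$u(t,y)\le Cu(t+1,0)\le\frac Ct\int_1^{t+1}u(s,0)\,ds\le\frac {C'}t\,g_n(y').\tag{8}$$

Put $w=u/g_n$, so that $\partial_tw=Lw$ on $\Omega$. It remains to bound
$$M=\sup\{t\,w(t,y):\ 0<t\le N\ell_n^2,\ |y|\ge K\},$$
which is finite by (6). By (6) and (8), $tw\le C$ on $|y|=K$ for all $t>0$.

Fix a small $\zeta\le\delta/\sqrt N$. Given $t$, put $b=\zeta\sqrt t$. If $|y|\ge b$, then (6) gives $tw(t,y)\le C_\zeta$. If $K<|y|<b$, then
$$w(t,y)=E_y^{g_n}\,w(t-\tau',\omega_{\tau'}),\qquad\tau'=\min(\tau,t/2).$$
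On $\{\tau\le t/2\}$ the integrand is at most $C_\zeta/t$, on either boundary sphere. The event $\{\tau>t/2\}$ has probability at most $C\zeta^2$ by Lemma 3, and on it the integrand is at most $2M/t$.

Hence $M\le C_\zeta+2C\zeta^2M$, with $C$ independent of $\zeta$. Choose $\zeta$ so that $2C\zeta^2\le\frac12$. ∎

## 4. The critical window

Throughout this section $\nu>0$. Then, for $\lambda>0$,
$$k_\lambda=2^{\nu-1}\Gamma(\nu)\,h_{-\nu}\,\chi(\sqrt{2\lambda}\,r),\qquad\chi(z)=\frac{z^\nu K_\nu(z)}{2^{\nu-1}\Gamma(\nu)},\qquad\chi(0+)=1.\tag{9}$$

**Lemma 6.** *If $H_\beta w=0$ has a nonzero solution on $\mathbb R^d$ with $w=O(r^{-\alpha-\nu/2})$, then $\beta=\beta_{cr}$ and $0<\int vw^2<\infty$. Conversely, if $\beta=\beta_{cr}$, there is a positive such solution $\psi$. Every positive solution that is $o(r^{-\alpha})$ is a multiple of $\psi$.*

*Proof.* Interior estimates give $\nabla w=O(r^{-\alpha-1-\nu/2})$. Integration by parts then gives
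$$\beta\int vw^2=\tfrac12\int|\nabla w|^2\in(0,\infty).$$
For any $\beta'>\beta$, the quadratic form of $H_{\beta'}$ is thus positive on a cutoff of $w$ at a large radius. So $\beta=\beta_{cr}$.

For existence, take $\beta_n\downarrow\beta_{cr}$. By Harnack, a subsequence of $\varphi_n/\varphi_n[1]$ converges locally uniformly on $\mathbb R^d$ to a positive solution $\psi$. Lemma 2(c) gives the decay.

Let $\psi'$ be another positive solution that is $o(r^{-\alpha})$. Put $c=\min_{\overline{B_K}}\psi'/\psi$ with $K$ large. The maximum principle relative to the supersolution $h_0$ gives $\psi'-c\psi\ge0$ outside $B_K$ as well. This nonnegative solution has a zero, so it vanishes identically. ∎

When $\beta=\beta_{cr}$, normalize $\psi[1]=1$. The constant sequence $\psi$ is admissible for the constant coupling $\beta$. Put $\varepsilon_n=\beta_n-\beta$ and $\xi=\frac12\min(\nu,1)$.

**Lemma 7.** *Let $\beta=\beta_{cr}$. Then $m$ is regularly varying with index $2-2\min(\nu,1)$.*

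*Let $R\to\infty$, and let $U_n$ be admissible with $\mu_n=\lambda/R^2$ for a fixed $\lambda>0$. Assume $U_n[1]=1$ and $\int_{B_1}U_n\le C$. Put $I_n=\int vU_n\psi$ and $J_n=\int U_n\psi$.*

*(a) $I_n=O(1)$ and $J_n+m(R)=O(R^{2-2\xi})$.*

*(b) If $U_n\to\psi$ in $L^1_{loc}(\mathbb R^d)$, then $I_n\to I$.*

*(c) If in addition $|\varepsilon_n|\le R^{-\xi}$, then $U_n(Rx)/\psi(Rx)\to\chi(\sqrt{2\lambda}|x|)$ on $\Omega$, and $\lambda J_n\sim b_\nu\Psi(\lambda)m(R)$.*

*Proof.* By Lemma 2, for $r\ge1$,
$$\psi\le Cr^{-\alpha-\nu/2},\qquad U_n\le Cr^{-\alpha-\nu/2}e^{-cr/R}.$$
This gives (a), and also (b) by dominated convergence.

In (c), the convergence $U_n\to\psi$ is locally uniform on $\Omega$, by interior estimates. Lemma 2(b) and (9) give
$$U_n(Rx)/\psi(Rx)\sim D_n\,\chi(\sqrt{2\lambda}|x|)$$
for some constants $D_n$. Lemma 4 forces $D_n\to1$.

Suppose $\nu<1$. Rescale by $R$ and use Lemma 2, with $\nu+\eta<1$, for domination. This shows that $m(R)\sim cR^d\psi[R]^2$, which is regularly varying with index $2-2\nu$. The unit ball is negligible, and
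$$\frac{J_n}{m(R)}\to(2-2\nu)\int_0^\infty r^{1-2\nu}\chi(\sqrt{2\lambda}\,r)\,dr=b_\nu\lambda^{\nu-1}.$$
Here we used $\int_0^\infty z^{1-\nu}K_\nu(z)dz=2^{-\nu}\Gamma(1-\nu)$.

Suppose $\nu\ge1$. Then $h_{-\nu}\notin L^2(B_1)$, so Fatou's lemma gives $R^d\psi[R]^2=o(m(R))$. Thus $m$ is slowly varying, and for each $\zeta>0$ the region $|y|\ge\zeta R$ contributes $o(m(R))$ to $J_n$. On the remaining region, Lemma 4 and convergence in $L^1(B_1)$ give $J_n\sim m(R)$. ∎

**Proof of (3).** Let $\beta_n\to\beta_{cr}$ from above. Apply Lemma 7 with $\lambda=1$, with $\lambda_n^{-1/2}$ in place of $R$, and with $U_n=\varphi_n/\varphi_n[1]$. This sequence converges to $\psi$ by the proof of Lemma 6.

Pairing the eigenvalue equation with $\psi$ gives $\lambda_nJ_n=\varepsilon_nI_n$. By (a) and (b), $\varepsilon_n=O(\lambda_n^{\xi})$. So (c) applies and gives (3). ∎

The function $s\mapsto s\,m(s^{-1/2})$ is regularly varying at $0$ with positive index. Hence (3) implies
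$$T\lambda_n\to\infty\ \Longrightarrow\ \gamma_n\to\infty.\tag{10}$$
For $\nu=0$, (10) holds by definition.

Now suppose $E_n:=T\lambda_n\to E<\infty$. For $\lambda>E$, let $g_n^\lambda$ be the Green function with $\mu_n=\lambda/T$, and put
$$A_n(\lambda)=g_n^\lambda[1],\qquad C_n(\lambda)=g_n^\lambda[R]/k_\lambda[1].$$
By Lemma 2(b), which also covers $\nu=0$,
$$g_n^\lambda(Rx)\sim C_n(\lambda)k_\lambda(x)\qquad\text{locally uniformly on }\Omega.\tag{11}$$

**Proposition 8.** *Let $\nu>0$, $E_n\to E<\infty$ and $\gamma_n\to\gamma$. For $\lambda,\lambda'>E$ we have $\gamma<\Psi(\lambda)$ and*
$$\frac{C_n(\lambda')}{C_n(\lambda)}\to\frac{\Psi(\lambda)-\gamma}{\Psi(\lambda')-\gamma},$$
*where the right side means $1$ if $\gamma=-\infty$.*

*Proof.* Put $U_n^\lambda=g_n^\lambda/A_n(\lambda)$. It satisfies
$$(\lambda/T-H_n)U_n^\lambda=\delta_0/A_n(\lambda).$$
Suppose $A_n(\lambda)\to\infty$ along a subsequence. By (5) and Lemma 2, a further subsequence of $U_n^\lambda$ converges in $L^1_{loc}(\mathbb R^d)$ to a locally bounded positive solution of $H_\beta w=0$ with $w=O(r^{-\alpha-\nu/2})$. By Lemma 6, $\beta=\beta_{cr}$ and $w=\psi$.

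*Case $\beta<\beta_{cr}$.* By the previous paragraph, $A_n(\lambda)\asymp1$. Consider $g_n^\lambda-g_n^{\lambda'}$. The contribution of times $t\le1$ tends to zero in $L^1$, and the rest is locally bounded by (5). So every subsequential limit solves $H_\beta w=0$ on $\mathbb R^d$, with $w=O(r^{-\alpha-\nu/2})$. By Lemma 6 it vanishes. Thus $A_n(\lambda')/A_n(\lambda)\to1$.

*Case $\beta=\beta_{cr}$.* Pair the equation for $U_n^\lambda$ with $\psi$, which is legitimate by exponential decay:
$$\psi(0)/A_n(\lambda)=\lambda J_n/T-\varepsilon_nI_n .$$
By Lemma 7(a), the right side tends to $0$. Hence $A_n(\lambda)\to\infty$, $U_n^\lambda\to\psi$ and $I_n\to I$.

Along a subsequence with $|\varepsilon_n|>R^{-\xi}$, Lemma 7(a) gives $\psi(0)/A_n(\lambda)\sim-\varepsilon_nI$ for every $\lambda>E$. Then $\varepsilon_n<0$, $\gamma_n\le-cR^\xi$, and $A_n(\lambda')/A_n(\lambda)\to1$.

Along a subsequence with $|\varepsilon_n|\le R^{-\xi}$, Lemma 7(c) gives
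$$\frac{T\psi(0)}{b_\nu m(R)A_n(\lambda)}=\Psi(\lambda)+o(1)-\gamma_n(1+o(1)).\tag{12}$$
The left side is positive, so $\gamma\le\Psi(\lambda)$ for all $\lambda>E$. The inequality is strict because $\Psi$ is strictly increasing.

In all cases, therefore, $A_n(\lambda')/A_n(\lambda)$ has the asserted limit, and $U_n^{\lambda'}/U_n^\lambda\to1$ locally uniformly on $\Omega$. Apply Lemma 4 at $y=Rx$ with $|x|$ small. By (9) and (11), it gives $C_n(\lambda')/C_n(\lambda)\sim A_n(\lambda')/A_n(\lambda)$. ∎

## 5. Convergence when $T\lambda_n$ is bounded

Again let $\nu\ge0$. Put $W_n(x)=T\beta_nv(Rx)$. Then $|W_n|\le Cr^{-2}$, and $W_n\to\beta ar^{-2}$ locally uniformly on $\Omega$. Let $P_t^n$ be the semigroup of $\frac12\Delta+W_n$. Its $L^2$ norm is $e^{E_nt}$, and its kernel is
$$\tilde p_n(t,x,y)=R^dp_n(Tt,Rx,Ry).$$

**Lemma 9.** *Whether or not $E_n$ is bounded, the following hold for $|x|\ge\epsilon$:*
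$$\|\tilde p_n(t,x,\cdot)\|_2\le C_\epsilon\min(t,1)^{-d/4}e^{E_nt}\qquad(t>0),$$
$$c_\epsilon\le P_t^n(1+|\cdot|^j)(x)\le C_\epsilon(1+|x|^j)e^{E_nt}\qquad(t\le1,\ j=0,1).$$

*Proof.* The first bound is the local $L^2$-to-$L^\infty$ estimate for $P^n_tf$, followed by duality. The lower bound comes from paths that stay within distance $\epsilon/2$ of $x$.

For a suitable $C_\epsilon$, the function $(P_t^n1_{B_2}-e^{C_\epsilon t})_+$, extended by zero to $t<0$, is a subsolution on $|x|>\epsilon/2$. Local boundedness gives $P_t^n1_{B_2}(x)\le C'_\epsilon e^{E_nt}$ for $t\le1$ and $|x|\ge\epsilon$.

Take a smooth $f\ge0$ that vanishes on $B_1$ and equals $|x|^j$ outside $B_2$. Then $(\frac12\Delta+W_n)f\le Cf+C1_{B_2}$. Gronwall's inequality for $t\mapsto P_t^nf(x)$ completes the proof. ∎

For the rest of this section assume $E_n\to E<\infty$ and $\gamma_n\to\gamma$. Then $\gamma<\infty$, by Proposition 8 or, if $\nu=0$, by definition. We pass to subsequences freely.

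**Step 1: tightness.** Fix $t,\epsilon,\delta$. Let $\sigma$ be the first time in $[t,1]$ at which $|X|\ge2\epsilon$. If $\sup_{t\le s\le t+\delta}|X_s-X_t|>5\epsilon$, then $\sigma\le t+\delta$, and after time $\sigma$ the path leaves the ball of radius $\epsilon$ about $X_\sigma$ within time $\delta$.

On this ball $|W_n|\le C_\epsilon$. Lemma 9 bounds the remaining partition function from above at the exit point and from below at $X_\sigma$. By the strong Markov property, the event has $Q_{\beta_n,T}$-probability at most
$$C_\epsilon P_0\Big(\sup_{s\le\delta}|\omega_s|\ge\epsilon\Big)=o(\delta),$$
uniformly in $n$ and $t$. This proves tightness.

**Step 2: the transition kernel.** By Lemma 9, the semigroup property and Hölder estimates, $\tilde p_n$ converges along a subsequence, locally uniformly on $(0,\infty)\times\Omega^2$, to a symmetric kernel $p$. For fixed $t,x$ the convergence also holds weakly in $L^2(dy)$. For $t\le1$ it holds in $L^1(dy)$: the $L^2$ bound controls a neighbourhood of $0$, and the bound with $j=1$ controls infinity.

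For $\lambda>E$, let $G_\lambda$ and $G_\lambda^{\min}$ be the operators whose kernels are the Laplace transforms of $p$ and $p^{\min}$. Let $0\le f\in C_c(\Omega)$. By Lemma 9, the resolvents of $\frac12\Delta+W_n$ applied to $f$ converge locally uniformly on $\Omega$ to $G_\lambda f$. Hence $G_\lambda f\in L^2$ and
$$(\lambda-H_\infty)G_\lambda f=f\quad\text{on }\Omega.$$

Fatou's lemma in the Feynman–Kac formula gives $G_\lambda f\ge G_\lambda^{\min}f$, and the latter function solves the same equation. The difference is a nonnegative $L^2$ solution of the homogeneous equation. By Lemma 1 it is a multiple of $k_\lambda$.

If $\nu\ge1$, then $k_\lambda\notin L^2$, so $p=p^{\min}=p^\gamma$. If $\nu<1$, symmetry gives
$$G_\lambda=G_\lambda^{\min}+c_\nu\,\kappa(\lambda)\,k_\lambda\otimes k_\lambda\qquad\text{with }\kappa(\lambda)\ge0.\tag{13}$$

**Step 3: the entrance law.** Fix $\Lambda>E$ and put
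$$q_n(t,x)=T\,p_n(Tt,0,Rx)/C_n(\Lambda).$$
Its Laplace transform is $g_n^\lambda(Rx)/C_n(\Lambda)$. By (6), $q_n\le Ce^{\Lambda t}$ locally uniformly in $x\in\Omega$. So a subsequence converges locally uniformly to some $q$. By (7) and Lemma 2, for fixed $t,\eta>0$,
$$q_n(t,x)\le C_{t,\eta}\,|x|^{-\alpha-\nu-\eta}e^{-c|x|}.\tag{14}$$

If $\nu>0$, take Laplace transforms with $\lambda>\Lambda$. Then (11) and Proposition 8 show that $q$ is a positive multiple of $q^\gamma$.

**Step 4: identification for $\nu<1$.** We first record two identities:
$$(\lambda'-\lambda)G^{\min}_{\lambda'}k_\lambda=k_\lambda-k_{\lambda'},\qquad c_\nu(\lambda'-\lambda)\langle k_\lambda,k_{\lambda'}\rangle=\Psi(\lambda')-\Psi(\lambda).$$

For the first, the radial part of the $h_\nu$-transform of $p^{\min}$ is a Bessel process of dimension $2+2\nu$. Up to a constant, $e_t/h_\nu$ is its transition density from $0$ with respect to the speed measure. Hence $e_{t+s}=\int p^{\min}_s(\cdot,y)e_t(y)dy$. Now take Laplace transforms in $t$ and $s$.

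The second is the classical integral
$$\int_0^\infty rK_\nu(zr)K_\nu(z'r)\,dr=\frac{\pi\,(z^{2\nu}-z'^{2\nu})}{2\sin(\pi\nu)\,(zz')^\nu\,(z^2-z'^2)},$$
together with its limit as $\nu\to0$.

Combining these identities with (13), for $\lambda>0$ and $\lambda'>E$,
$$(\lambda'-\lambda)G_{\lambda'}k_\lambda=k_\lambda-k_{\lambda'}+\kappa(\lambda')\big(\Psi(\lambda')-\Psi(\lambda)\big)k_{\lambda'}.\tag{15}$$

Since $\nu<1$, (14) gives $q_n(t,\cdot)\to q(t,\cdot)$ in $L^2$. The Chapman–Kolmogorov equation therefore passes to the limit:
$$q(t+s,x)=\int p(s,x,y)\,q(t,y)\,dy .\tag{16}$$
Also, Lemma 9 and the bound on $\|q_n(1,\cdot)\|_2$ give $q_n(t,x)\le C_xe^{E_nt}$ for $t\ge2$. So the Laplace transforms of $q_n$ converge for every $\lambda>E$. By (11), the transform of $q$ has the form $F(\lambda)k_\lambda$ with $F(\Lambda)=1$. In particular $q\not\equiv0$, so $F>0$.

Take Laplace transforms of (16) in $t$ and $s$:
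$$F(\lambda)k_\lambda-F(\lambda')k_{\lambda'}=(\lambda'-\lambda)F(\lambda)\,G_{\lambda'}k_\lambda .$$
By (15), this becomes
$$\frac1{F(\lambda')}-\frac1{F(\lambda)}=\frac{\kappa(\lambda')}{F(\lambda')}\big(\Psi(\lambda')-\Psi(\lambda)\big).$$

Exchanging $\lambda$ and $\lambda'$ shows that $\kappa/F$ is constant. If the constant is $0$, then $F$ is constant, and we put $\gamma'=-\infty$. Otherwise $\kappa=1/(\Psi-\gamma')$ for some real $\gamma'$, and $F$ is proportional to $\kappa$. In both cases $p=p^{\gamma'}$, and $q$ is a positive multiple of $q^{\gamma'}$.

It remains to show that $\gamma'=\gamma$.

- If $\nu>0$, this follows from Step 3.
- If $\nu=0=E$, a finite $\gamma'$ would make $\kappa(\lambda)$ negative for small $\lambda$. So $\gamma'=-\infty=\gamma$.
- If $\nu=0<E$, then $\varphi_n(R\,\cdot)/\varphi_n[R]\to k_E/k_E[1]$ in $L^2$, by Lemma 2 and Harnack on $B_1$. Hence $\int p(t,\cdot,y)k_E(y)dy=e^{Et}k_E$, and so $(\lambda'-E)G_{\lambda'}k_E=k_E$. By (15), $\kappa=1/(\Psi-\log E)$. Thus $\gamma'=\log E=\gamma$.

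**Step 5: finite-dimensional distributions.** Under $Q_{\beta_n,T}$, the finite-dimensional densities are given by (2) with $q_n,\tilde p_n$ in place of $q^\gamma,p^\gamma$. By Steps 2–4, the numerators converge locally uniformly on $\Omega^m$.

If $\nu<d/2+1$, then $\alpha+\nu<d$. By (14),
$$\int q_n(1,x)\,dx\to\int q(1,x)\,dx\in(0,\infty).$$
So every weak limit point satisfies (2). By tightness, $Q^\gamma$ exists and is the limit.

If $\nu\ge d/2+1$ and $\gamma\in\mathbb R$, then $q_1^\gamma\asymp r^{-\alpha-\nu}$ near $0$, which is not integrable. By Fatou's lemma the denominators tend to infinity. So every limit point is concentrated on the zero path.

## 6. Collapse when $T\lambda_n\to\infty$

We show that the limit is now the zero path. Put
$$\ell=\lambda_n^{-1/2}=o(R),\qquad\varphi=\varphi_n,\qquad N_n=e^{\lambda_nT}\varphi(0)\,\ell^d\,\varphi[\ell].$$
By Harnack and Lemma 2(a), $\ell^d\varphi[\ell]^2\le C$ and $\int_{B_\ell}\varphi^2\ge c$.

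**Step 1: a Green function bound.** If $\lambda_n<\mu_n\le2\lambda_n$, then
$$g_n[\ell]\le C\varphi(0)\varphi[\ell]/(\mu_n-\lambda_n).\tag{17}$$
To prove this, let $M(r)=\max_{|y|=r}g_n/\varphi$, and let $\sigma$ be the hitting time of $\overline{B_r}$. For $|y|>r$,
$$g_n(y)=E_y\big[e^{\int_0^\sigma(\beta_nv-\mu_n)}g_n(\omega_\sigma);\ \sigma<\infty\big]\le M(r)\varphi(y).$$
So $M$ is nonincreasing. Harnack on spheres gives $g_n\ge cM(\ell)\varphi$ on $B_\ell\setminus\{0\}$. Now (17) follows from $\int g_n\varphi=\varphi(0)/(\mu_n-\lambda_n)$.

**Step 2: paths that reach distance $b=\epsilon R$.** Take $\mu_n=\lambda_n+1/T$, and let $\sigma$ now be the exit time from $B_b$. By Lemma 9,
$$E_0\big[e^{\int_0^T\beta_nv};\ \sigma\le T\big]\le C_\epsilon e^{\lambda_nT}\,Y,\qquad Y:=E_0\,e^{\int_0^\sigma(\beta_nv-\mu_n)}.$$
With probability at least $c$, the path stays within distance $\ell$ of $\omega_\sigma$ during $[\sigma,\sigma+\ell^2]$. In that region $|\beta_nv-\mu_n|\le C\ell^{-2}$. Together with Lemma 2(a), this gives
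$$c\,\ell^2\,Y\le\int_{|z|\ge b/2}g_n\le C\ell^dg_n[\ell]\,e^{-b/(4\ell)}.$$
Using (17), we obtain
$$E_0\big[e^{\int_0^T\beta_nv};\ \sigma\le T\big]\le C_\epsilon(R/\ell)^2e^{-\epsilon R/(4\ell)}N_n=o(N_n).\tag{18}$$

**Step 3: the bound $Z_{\beta_n,T}\ge cN_n$.**

*Case $\nu>0$.* Apply Lemma 3 to $\varphi$, with outer radius $\delta\ell$. For a small fixed $\zeta$ and $\zeta\ell\le|y|\le2\zeta\ell$,
$$P_y^\varphi(|\omega_\tau|=K,\ \tau\le T/2)\ge\tfrac12 .$$
For $|z|=K$ and $s\ge2$, Harnack and the spectral theorem give
$$p_n(s,z,0)\ge c\,p_n(s-1,0,0)\ge c'e^{\lambda_ns}\varphi(0)\varphi(z).$$
The strong Markov property at $\tau$ then yields $p_n(T,y,0)\ge ce^{\lambda_nT}\varphi(0)\varphi(y)$. Integrating over these $y$ gives the bound.

*Case $\nu=0$.* Apply (7), Lemma 2 and (17) with $\mu_n=2\lambda_n$:
$$\|p_n(\ell^2,0,\cdot)\|_2\le C\ell^{d/2-2}g_n[\ell]\le C'\varphi(0).$$
Thus $f=e^{-\lambda_nT}p_n(T,0,\cdot)/\varphi(0)$ satisfies $\|f\|_2\le C$ and $\int f\varphi=1$.

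Lemma 2(c) with $\eta=\frac12$ gives $\int_{B_{\zeta\ell}}\varphi^2\le C\zeta$. So for a small fixed $\zeta$,
$$\tfrac12\le\int_{|y|>\zeta\ell}f\varphi\le C\varphi[\ell]\int f .$$
Hence $\int f\ge c/\varphi[\ell]\ge c'\ell^d\varphi[\ell]$, which is the required bound.

Dividing (18) by $Z_{\beta_n,T}$ gives $Q_{\beta_n,T}(\sup_t|X_t|\ge\epsilon)\to0$ for every $\epsilon>0$.

## 7. Completion of the proofs

**Theorem A.** Suppose $\gamma_n\to\gamma$. Every subsequence has a further subsequence along which $T\lambda_n\to E\in[0,\infty]$. If $E<\infty$, Section 5 applies. If $E=\infty$, then $\gamma=\infty$ by (10), and Section 6 applies. This proves all the convergence statements.

For the converse in part 1, it suffices, by compactness of $[-\infty,\infty]$, to show that the laws $Q^\gamma$ are distinct. Only under $Q^{+\infty}$ does $X_1$ vanish. Put $\rho_{-\infty}=\delta_0$, and regard each $\rho_\gamma$ as a measure. For $\gamma<\infty$, the density of $X_1$ is proportional to
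$$h_\nu(x)\int_{[0,1)}(1-s)^{-1-\nu}e^{-r^2/(2(1-s))}\rho_\gamma(ds).$$
By uniqueness of Laplace transforms in $r^2$, it determines $\rho_\gamma$ on $[0,1)$ up to a constant factor. Only $\rho_{-\infty}$ has an atom.

For finite $\gamma,\gamma'$ we have $\rho_\gamma-\rho_{\gamma'}=(\gamma-\gamma')\rho_\gamma*\rho_{\gamma'}$. If $\rho_\gamma=c\rho_{\gamma'}$ on $[0,1)$, integration over $[0,s]$ gives
$$|c-1|\le|\gamma-\gamma'|\,\rho_\gamma([0,s]).$$
Letting $s\to0$ gives $c=1$, and then $\gamma=\gamma'$. ∎

**Theorem B.** Formula (3) was proved in Section 4. For finite $\gamma$, the sequence $T\lambda_n$ is bounded by (10). Take $\Lambda>\limsup T\lambda_n$. Then
$$Z_{\beta_n,T}=C_n(\Lambda)R^dT^{-1}\int q_n(1,x)\,dx .$$
The integral converges to $(\Psi(\Lambda)-\gamma)\int q_1^\gamma$.

The proof of Proposition 8 shows that $|\varepsilon_n|\le R^{-\xi}$ for large $n$. So Lemma 7(c) gives $C_n(\Lambda)\sim cA_n(\Lambda)\psi[R]$, and (12) gives $A_n(\Lambda)\sim c'T\psi(0)/m(R)$. ∎

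**Corollary C.** For part 3 with $0<\nu<1$, we have $\gamma=0$. The Laplace transform of $h_{-\nu}t^{\nu-1}e^{-r^2/2t}$ is a constant multiple of $\lambda^{-\nu}k_\lambda$, so this function is a multiple of $q^0_t$. For $\nu=0$, we have $\gamma=-\infty$ and $q_1^{-\infty}=e_1$, which has the stated form.

For part 2, we have $\nu=\alpha\ge1$. Then $p^\gamma$ is the Gaussian kernel, $e_t$ is a constant multiple of the Gaussian density, and $\rho_\gamma(s)=e^{\gamma s}$. So $\omega_{(t-S)_+}$ satisfies (2).

For part 1, first let $a=0$, so that $\nu=\frac12$. Then $q_t^0$ is proportional to $t^{-1/2}|x|^{-1}e^{-|x|^2/2t}$, and
$$p_t^0(x,y)=\frac{e^{-|x-y|^2/2t}}{(2\pi t)^{3/2}}+\frac{e^{-(|x|+|y|)^2/2t}}{(2\pi)^{3/2}|x||y|\sqrt t}.$$
These are the kernels of [1, Section 10].

Conversely, suppose that the limit is the process of [1]. It is not the zero path, so $\nu<5/2$. The limiting endpoint density is then $\Phi(\theta)$ times a radial function of order $r^{-1/2-\nu}$ at $0$. Comparison with $r^{-1}e^{-r^2/2}$ shows that $\Phi$ is constant and $\nu=\frac12$. The eigenvalue equation for $\Phi$ gives $\beta_{cr}a=0$. Since $\beta_{cr}>0$ by Hardy's inequality, $a=0$. ∎
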